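\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\VCat}{\V\mbox{-}\Cat}
\newcommand{\Bicat}{\mathrm{Bicat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Cone}{Cone}
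\DeclareMathOperator{\colim}{colim}
\newcommand{\sq}[4]{\begin{array}{ccc}#1&\longrightarrow&#2\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt] #3&\longrightarrow&#4\end{array}}

\begin{document}

\title{When enriched categories are internal:\\
necessary and sufficient conditions\\ in tricategories and in $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Femi\'c showed that a category enriched over a 1-strict tricategory is internal in it, provided that products distribute over coproducts, that certain iterated pullbacks exist, and that coproducts commute with them. We prove that the last two hypotheses follow from the first, and we find the exact conditions in every dimension. Let $\V$ be an $\infty$-category with finite products and small coproducts in which every object occurs as a hom-object, for instance one with a strict initial object. Firstly, all $\V$-categories internalize if and only if products distribute over the coproducts of families having a member with a global point. Secondly, internalization is fully faithful if and only if $\V$ is distributive and $A$ is always the fibre of $A+B\to 1+1$. Thirdly, it is an equivalence with the categories internal over a discrete object if and only if $\V$ is extensive. Thus the extensivity assumed in the known equivalence theorems is necessary, and we prove the same for the descent condition used when the objects form a space. Examples show that the three conditions differ and that the assumption on hom-objects cannot be omitted.
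\end{abstract}

\section{Introduction}

A 2-category may be seen as a double category with a discrete category of objects, and a bicategory as a pseudo double category of the same kind. One construction lies behind both facts. Given a category $\Tau$ with set of objects $X$, enriched over an ambient $V$ with finite products and coproducts, one sets
\begin{equation}\label{eq:Tn}
T_n=\coprod_{x_0,\dots,x_n\in X}\Tau(x_0,x_1)\times\dots\times\Tau(x_{n-1},x_n),
\end{equation}
so that $T_0=X\bu1$ is a coproduct of copies of the terminal object. Composition gives a morphism $T_2\to T_1$. To get an internal category one must know that $T_n$ is the iterated pullback $T_1\times_{T_0}\dots\times_{T_0}T_1$. This asks coproducts to commute with certain pullbacks, which in general they do not.

For ordinary categories the comparison goes back to \cite[Appendix]{Ehr}. Cottrell, Fujii and Power \cite{CFP} proved that over an extensive category with finite limits it is an equivalence between enriched categories and internal categories with a discrete object of objects. Femi\'c \cite[Propositions 8.4 and 8.5]{Fem} carried the construction to 1-strict tricategories, assuming distributivity, the existence of the iterated 3-pullbacks, and their compatibility with coproducts. Femi\'c and Ghiorzi \cite{FG} then obtained an equivalence, for 1-strict tricategories with 3-pullbacks in which the coproduct trifunctors $V^X\to V/(X\bu1)$ are triequivalences. For $\infty$-categories and spaces of objects, equivalences were proved by Haugseng \cite[Theorem 7.5]{Hau} and Hinich \cite[Section 5]{Hin} under descent hypotheses. The papers \cite{CFP,FG} show that their condition is necessary for comparing all matrices with all spans. For the comparison of enriched with internal \emph{categories}, the works above give sufficient conditions, and we know of no converse in the literature.

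\medskip

We determine the exact conditions. We work in an $\infty$-category $\V$, which covers categories, bicategories and tricategories at once and requires no strictness. We assume only finite products and small coproducts; in particular we assume no pullbacks. Call $\V$ \emph{non-degenerate} if each of its objects is a hom-object of some $\V$-category. This holds whenever the initial object is strict. For non-degenerate $\V$ we prove the following.
\begin{enumerate}[(I)]
\item The construction \eqref{eq:Tn} yields an internal category for every $\V$-category if and only if $\coprod_{i,j}P_i\times Q_j\to\coprod_iP_i\times\coprod_jQ_j$ is an equivalence whenever some $P_i$ and some $Q_j$ have a global point (Theorem \ref{thm:I}).
\item It is moreover fully faithful if and only if $\V$ is distributive and $A$ is the fibre of $A+B\to1+1$ for all $A,B$ (Theorem \ref{thm:II}).
\item It is an equivalence with the discretely internal categories if and only if $\V$ is extensive (Theorem \ref{thm:III}). When spaces of objects are allowed, extensivity is replaced by descent for colimits over spaces (Theorem \ref{thm:spaces}).
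\end{enumerate}
The ``if'' parts hold without non-degeneracy, while the ``only if'' parts fail without it (Example \ref{ex:groups}). For tricategories, it follows that the two hypotheses on 3-pullbacks in the theorem of \cite{Fem} are consequences of distributivity (Corollary \ref{cor:fem}).

The reason for (I) is that identities split the pullback. Each object $\coprod_x\Tau(x,y)$ has a point, so it is a retract of $T_1$. This makes the square defining $T_1\times_{T_0}T_1$ a retract of a square built from products alone. It is therefore a pullback, and it is preserved by every functor that preserves finite products. The latter property takes care of non-invertible higher cells.

The ``if'' part of (III) is the known theorem with fewer hypotheses, and we prove it by the usual method of taking fibres. In dimension one, an internalization functor for cartesian closed categories with pullbacks and coproducts is recorded in \cite{MSV}, where it is attributed to \cite{CFP}; we claim no novelty for its existence in that case. The gap between distributive and extensive categories was studied in \cite{CLW,Coc,CL}, and Lemma \ref{le:cases} is a homotopical form of the reasoning by cases that is customary there. The argument of Lemma \ref{le:discrete} comes from topological algebra \cite{Tay}.

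Statements (I)--(III) concern the homotopy coherent notions of enriched and internal category. For the notions given in \cite{Fem} by explicit cells and axioms, we verify the hypotheses of the construction made there. We do not prove a coherence theorem comparing the two sets of definitions, and none is used.

\medskip

The paper is arranged as follows. Section 2 contains the definitions and three test objects. Sections 3, 4 and 5 are devoted to (I), (II) and (III), respectively. In Section 6 we specialize to tricategories and give examples.

\section{Enriched and internal categories in an $\infty$-category}

Throughout, $\V$ is an $\infty$-category \cite{HTT} with finite products and small coproducts, and $\Sp$ is the $\infty$-category of spaces. We write $0$ and $1$ for the initial and terminal objects, $X\bu A$ for the coproduct of $X$ copies of $A$, and $\Nat$ for mapping spaces in functor categories. The initial object is \emph{strict} if every map into it is an equivalence, or equivalently if $A\times0\simeq0$ for all $A$.

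\subsection{Four conditions on coproducts}

Let $\Fam(\V)\to\Set$ be the cartesian fibration classified by $I\mapsto\V^I$. Its objects are families $P=(P_i)_{i\in I}$, and its coproducts are disjoint unions of families.

We call an object of an $\infty$-category \emph{pointed} if it admits a map from the terminal object; no such map is chosen. Thus a family is pointed if one of its members is, and an arrow or a commutative square in $\V$ is pointed if its initial vertex is. We often use the following facts.
\begin{itemize}
\item A pointed object $A$ is a retract of any $A+B$, under $A$: send $B\to1\to A$.
\item If $B$ is pointed, then $A$ is a retract of $A\times B$.
\item A retract of a pullback square is a pullback square.
\end{itemize}
For families $P,Q$ there is a canonical map, natural on $\Fam(\V)\times\Fam(\V)$,
$$\delta_{P,Q}:\coprod_{i,j}P_i\times Q_j\longrightarrow\Big(\coprod_iP_i\Big)\times\Big(\coprod_jQ_j\Big).$$
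For a family $(A_x)_{x\in X}$, the \emph{summand square} of $A_x$ is
\begin{equation}\label{eq:summand}
\sq{A_x}{\coprod_{x'}A_{x'}}{1}{X\bu1,}
\end{equation}
where the bottom map is the inclusion at $x$.

\begin{defn}
We say that $\V$ is:
\begin{enumerate}[a)]
\item \emph{pointedly distributive} if $\delta_{P,Q}$ is an equivalence for all pointed families $P,Q$;
\item \emph{distributive} if $\delta_{P,Q}$ is an equivalence for all families, that is, if every functor $W\times-$ preserves small coproducts (the initial object is then strict);
\item \emph{separated} if it is distributive and the summand square of $A$ in $A+B$ is a pullback for all $A,B$;
\item \emph{extensive} if $\coprod:\V^X\to\V_{/X\bu1}$ is an equivalence for every set $X$.
\end{enumerate}
\end{defn}

Conditions b) and d) are the infinitary forms of the usual ones \cite{CLW}. The following lemma is standard for ordinary categories.

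\begin{lma}\label{le:basic}
\begin{enumerate}[a)]
\item Let $\V$ be separated. For all maps $A\to A'$ and $B\to B'$ the square
$$\sq{A}{A+B}{A'}{A'+B'}$$
is a pullback. In particular all summand squares are pullbacks. The functors $\coprod:\V^X\to\V_{/X\bu1}$ are fully faithful.
\item If $\V$ is extensive, then it is separated.
\end{enumerate}
\end{lma}

\begin{proof}
a) Placing the square on top of the summand square of $A'$ in $A'+B'$ gives the summand square of $A$ in $A+B$, so the pasting law applies. The squares \eqref{eq:summand} are the case $A=A_x$, $A'=1$. Consequently
$$\Map_{/X\bu1}\Big(\coprod_xA_x,\coprod_xB_x\Big)\simeq\prod_x\Map_{/X\bu1}\Big(A_x,\coprod_{x'}B_{x'}\Big)\simeq\prod_x\Map(A_x,B_x).$$

b) The object $T\to1\xrightarrow{x}X\bu1$ of the slice is the coproduct of the family with $T$ at $x$ and $0$ elsewhere. Full faithfulness of $\coprod$ then says that \eqref{eq:summand} is a pullback. So the inverse of $\coprod$ takes fibres, and a map over $X\bu1$ is an equivalence as soon as it is one on all fibres. This applies to $\coprod_x(W\times A_x)\to W\times\coprod_xA_x$.
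\end{proof}

\subsection{The nerve of an enriched category}

For a set $X$ let $p:\Delta^\op_X\to\Delta^\op$ be the category of elements of the simplicial set $[n]\mapsto X^{n+1}$. Its objects are sequences $(x_0,\dots,x_n)$, and each $\varphi:[m]\to[n]$ gives a morphism from this sequence to $(x_{\varphi(0)},\dots,x_{\varphi(m)})$.

\begin{defn}
A \emph{$\V$-category} with set of objects $X$ is a functor $C:\Delta^\op_X\to\V$ such that
$$C(x_0,\dots,x_n)\to C(x_0,x_1)\times\dots\times C(x_{n-1},x_n)$$
is an equivalence for all sequences. For $n=0$ this says that $C(x)\simeq1$.
\end{defn}

This is the notion of \cite{GH} for the cartesian product, and it is the classical one when $\V$ is an ordinary category. A functor $\Delta^\op_X\to\V$ is the same as a simplicial object of $\Fam(\V)$ lying over $[n]\mapsto X^{n+1}$ (see \cite[Section 7]{GHN}). We let $\VCat$ be the full subcategory of $\Fun(\Delta^\op,\Fam(\V))$ spanned by the $\V$-categories. For $C$ and $D$ with sets of objects $X$ and $Y$ we have
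$$\Map(C,D)\simeq\coprod_{f:X\to Y}\Nat(C,f^*D).$$
The \emph{nerve} $NC$ is the composite of $C$ with the coproduct functor $\Fam(\V)\to\V$. Thus $(NC)_n$ is given by \eqref{eq:Tn}. Since $p$ is a left fibration, $NC$ is also the left Kan extension $p_!C$. We write $E_X$ for the nerve of the $\V$-category on $X$ with constant value $1$, so that $(E_X)_n=X^{n+1}\bu1$.

\begin{defn}
A \emph{category internal in $\V$} is a simplicial object $Z$ such that for all $m,n\ge1$ the square
\begin{equation}\label{eq:segal}
\sq{Z_{m+n}}{Z_n}{Z_m}{Z_0}
\end{equation}
is a pullback. Its maps restrict to the first $m$ edges, to the last $n$ edges, and to the vertex they share. These objects span $\Cat(\V)\subseteq\Fun(\Delta^\op,\V)$. We set $\Cat_d(\V)=\Set\times_\V\Cat(\V)$. An object of it, a \emph{discretely internal category}, is an internal category $Z$ together with a set $X$ and an equivalence $X\bu1\simeq Z_0$.
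\end{defn}

If all nerves are internal categories, then $N$ is a functor $\VCat\to\Cat_d(\V)$ over $\Set$, and we say that $\V$ \emph{admits internalization}.

\subsection{Three test objects}

In the first two examples the initial object is assumed to be strict.

\begin{ex}\label{ex:two-step}
Given families $(P_i)_{i\in I}$ and $(Q_j)_{j\in J}$, there is a $\V$-category $C_{P,Q}$ on $I\sqcup\{b\}\sqcup J$ with
$$C_{P,Q}(i,b)=P_i,\qquad C_{P,Q}(b,j)=Q_j,\qquad C_{P,Q}(i,j)=C_{P,Q}(x,x)=1,$$
and all other hom-objects $0$. To construct it, take the free category with finite products on symbols $P_i,Q_j$ and adjoin a new initial object. The resulting ordinary category $\mathcal W$ has finite products, and by strictness the evident functor $\mathcal W\to\V$ preserves them. The formulas define an ordinary $\mathcal W$-category: each composition map is a unit isomorphism, a map to $1$, or a map out of $0$. Each instance of associativity either has domain $0$ or has two equal consecutive objects, and so holds. Now apply $\mathcal W\to\V$.
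\end{ex}

\begin{ex}\label{ex:susp}
Let $X=\{a,b\}$, and let $h_\xi:\Delta^\op_X\to\Set$ be corepresented by the sequence $\xi$. The \emph{suspension} $ST$ of an object $T$ is the pushout of
$$h_{(a,b)}\bu T\longleftarrow(h_{(a)}\sqcup h_{(b)})\bu T\longrightarrow(h_{(a)}\sqcup h_{(b)})\bu1 .$$
The pushout exists objectwise. Its value is $1$ on constant sequences, $T$ on sequences $(a,\dots,a,b,\dots,b)$ in which both letters occur, and $0$ on all others. By strictness $ST$ is a $\V$-category. For every functor $G:\Delta_X^\op\to\V$ we have
\begin{equation}\label{eq:susp}
\Nat(ST,G)\simeq\Map(T,G(a,b))\times_{\Map(T,G(a)\times G(b))}\Map(1,G(a)\times G(b)).
\end{equation}
\end{ex}

\begin{ex}\label{ex:cone}
Let $g:P\to Q$ be a map in an $\infty$-category with finite coproducts and a terminal object. The simplicial object $\Cone(g)$ is the pushout of
$$\Delta^1\bu P\longleftarrow\partial\Delta^1\bu P=P+P\xrightarrow{\ !+g\ }1+Q,$$
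where the last two objects are constant. In each degree this is a pushout along a coproduct inclusion, so it exists, and
$$\Cone(g)_n=1+Q+P^{(1)}+\dots+P^{(n)}.$$
Here $P^{(k)}$ is the copy of $P$ indexed by the map $[n]\to[1]$ that jumps at $k$. Its vertices $0,\dots,k-1$ lie in the summand $1$ of $\Cone(g)_0=1+Q$, and its other vertices are given by $g$.
\end{ex}

\section{Enriched categories as internal categories}

In the first subsection we settle when the iterated pullbacks are given by \eqref{eq:Tn}, using only hom-objects and identities. In the second we deduce (I).

\subsection{Identities split the pullbacks}

\begin{lma}\label{le:key}
Let $\V$ be pointedly distributive, let $R$ be a pointed square in $\V$, and let $(S_x)_{x\in X}$ be a non-empty family of squares, each a retract of $R$. Let $F$ be a functor on $\V$ that preserves finite products. If $F(R)$ is a pullback, then so is $F(\coprod_xS_x)$.
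\end{lma}

\begin{proof}
The square $\coprod_xS_x$ is a retract of $X\bu R$. All vertices of $R$ are pointed and $X\neq\emptyset$, so the canonical map $X\bu R\to(X\bu1)\times R$ is an equivalence at each vertex. Hence $F(\coprod_xS_x)$ is a retract of $F(X\bu1)\times F(R)$. This is the product of a constant square and a pullback, so it is a pullback.
\end{proof}

A \emph{reflexive $\V$-graph} on $X$ is a family of objects $\Tau(x,y)$ in which every $\Tau(x,x)$ is pointed. Define $T_n$ by \eqref{eq:Tn}. For $m,n\geq1$ and $y\in X$, let $P^y$ be the family of products of hom-objects along the paths of length $m$ ending at $y$. Let $Q^y$ be the corresponding family for the paths of length $n$ starting at $y$. Both families are pointed, by the constant path. Consider the squares
$$S_y=\sq{\coprod_{i,j}P^y_i\times Q^y_j}{\coprod_jQ^y_j}{\coprod_iP^y_i}{1}
\qquad\text{and}\qquad
S^{m,n}=\coprod_{y\in X}S_y=\sq{T_{m+n}}{T_n}{T_m}{T_0.}$$
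If $\Tau$ underlies a $\V$-category $C$, then $S^{m,n}$ is the square \eqref{eq:segal} for $NC$.

\begin{lma}\label{le:nec}
If $S^{1,1}$ is a pullback, then for each $y$ the map $\delta$ of the families $(\Tau(x,y))_x$ and $(\Tau(y,z))_z$ is an equivalence.
\end{lma}

\begin{proof}
The square $S_y$ is a pointed summand of $S^{1,1}$, hence a retract of it, hence a pullback. Its last vertex is $1$, so this is the claim.
\end{proof}

\begin{thm}\label{thm:graphs}
For any $\V$ with finite products and small coproducts the following are equivalent:
\begin{enumerate}[i)]
\item $\V$ is pointedly distributive;
\item for every reflexive $\V$-graph all the squares $S^{m,n}$ are pullbacks, and they are preserved as such by every functor that preserves finite products;
\item for every reflexive $\V$-graph the square $S^{1,1}$ is a pullback.
\end{enumerate}
\end{thm}

\begin{proof}
Assume i). If $X$ is empty, the squares are constant and there is nothing to prove. Otherwise put $A_y=\coprod_iP^y_i$ and $B_y=\coprod_jQ^y_j$. For objects $A,B$ write $\Pi(A,B)$ for the square with vertices $A\times B$, $A$, $B$, $1$; it is functorial in $(A,B)$. By i) we have $S_y\simeq\Pi(A_y,B_y)$. Since $A_y$ and $B_y$ are pointed, they are retracts of $T_m=\coprod_yA_y$ and $T_n=\coprod_yB_y$. So every $S_y$ is a retract of the single pointed square $R=\Pi(T_m,T_n)$. Any functor preserving finite products takes $R$ to a pullback, and Lemma \ref{le:key} gives ii).

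Clearly ii) implies iii). Assume iii), and let $P,Q$ be pointed families. Take any reflexive graph on $I\sqcup\{b\}\sqcup J$ with $\Tau(i,b)=P_i$ and $\Tau(b,j)=Q_j$. Then $P$ and $Q$ are pointed summands, hence retracts in $\Fam(\V)$, of $(\Tau(x,b))_x$ and $(\Tau(b,z))_z$. By Lemma \ref{le:nec} and naturality, $\delta_{P,Q}$ is a retract of an equivalence.
\end{proof}

\subsection{The exact condition for internalization}

The internalization of $\V$-categories gives information only about objects that $\V$-categories involve. This is the reason for the following definition.

\begin{defn}
We call $\V$ \emph{non-degenerate} if each of its objects is equivalent to a hom-object $C(x,y)$ of some $\V$-category $C$.
\end{defn}

\begin{prop}\label{pr:strict}
If the initial object is strict, then $\V$ is non-degenerate. Conversely, if $\V$ is non-degenerate and admits internalization, then the initial object is strict.
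\end{prop}

\begin{proof}
The first claim follows from Example \ref{ex:susp}. For the second, let $C$ be a $\V$-category, $x$ an object of it, and $M=C(x,x)$, with identity $e:1\to M$. Pull $C$ back along the map from a two-element set with constant value $x$. By Lemma \ref{le:nec},
$$\delta:\coprod_{u,v\in\{1,2\}}M\times M\to(M+M)\times(M+M)$$
is an equivalence. Consider the map $M\times0\to M\times M$, followed by the inclusion of the summand $(1,1)$ or of the summand $(1,2)$. The two composites become homotopic after $\delta$: their first components agree, and their second components both factor through the projection to $0$. So they are homotopic. Compose them with the map to $M$ which is the first projection on the summand $(1,1)$ and is constant at $e$ on the others. We find that the projection $M\times0\to M$ is homotopic to a constant map.

Now let $T$ admit a map to $0$, and put $H(x,y)=\Map(T,C(x,y))$. The identity of $H(x,x)$ factors through $\Map(T,M\times0)\to\Map(T,M)$, so $H(x,x)$ is contractible for every $x$. All the spaces $H(x,y)$ are non-empty. Choose $f\in H(x,y)$ and $g\in H(y,x)$. Since $f\circ g$ is homotopic to the identity of $y$, the identity of $H(x,y)$ is homotopic to $f\circ(g\circ-)$, which factors through $H(x,x)$. Thus $H(x,y)$ is contractible.

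By non-degeneracy we may choose $C(x,y)\simeq T$. Then $\Map(T,T)$ is contractible, so $T\to0\to T$ is homotopic to the identity, and $T$ is initial.
\end{proof}

\begin{thm}\label{thm:I}
If $\V$ is pointedly distributive, then it admits internalization. If $\V$ is non-degenerate, the converse holds.
\end{thm}

\begin{proof}
The first claim is contained in Theorem \ref{thm:graphs}. For the converse, the initial object is strict by Proposition \ref{pr:strict}. So the graph in the last paragraph of the proof of Theorem \ref{thm:graphs} can be taken to be that of the $\V$-category $C_{P,Q}$, and the same argument applies.
\end{proof}

\section{Enriched functors as internal functors}

We first find out how far a summand square in a distributive $\V$ can be from a pullback. We then apply this to the mapping spaces between nerves.

\subsection{Summand squares}

In this subsection $F:\V\to\Sp$ is a functor preserving finite products.

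\begin{lma}\label{le:discrete}
If $\V$ is pointedly distributive and $X$ is a non-empty set, then all components of $F(X\bu1)$ are contractible.
\end{lma}

\begin{proof}
Define $\mu:X^3\to X$ by $\mu(u,v,w)=v$ if $v=w$, and $\mu(u,v,w)=u$ otherwise. Then $\mu(u,u,v)=\mu(u,v,u)=\mu(v,u,u)=u$. The functor $X\mapsto F(X\bu1)$ preserves finite products of non-empty sets. So $K=F(X\bu1)$ has a ternary operation $\mu$ satisfying these identities up to homotopy.

Fix $k\in K$ and $n\geq1$, and consider the homomorphism $\mu_*:\pi_n(K,k)^3\to\pi_n(K,\mu(k,k,k))$. The maps $\mu(-,k,k)$ and $\mu(k,-,k)$ are null-homotopic, whence
$$\mu_*(g,g,e)=\mu_*(g,e,e)\,\mu_*(e,g,e)=e\qquad\text{for all }g.$$
But $u\mapsto\mu(u,u,k)$ is homotopic to the identity, so $g\mapsto\mu_*(g,g,e)$ is bijective. Hence $\pi_n(K,k)$ is trivial.
\end{proof}

\begin{lma}\label{le:cases}
Let $\V$ be distributive. If $F(A_x)$ is non-empty, then $F$ takes the summand square \eqref{eq:summand} of $A_x$ to a pullback.
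\end{lma}

\begin{proof}
First consider a binary coproduct, with inclusion $i:A\to A+B$ and canonical map $\pi:A+B\to1+1$, and fix $a\in F(A)$. By Lemma \ref{le:discrete}, the fibre $\Phi$ of $F(\pi)$ over the first point is a union of components of $F(A+B)$. We must show that $F(i):F(A)\to\Phi$ is a homotopy equivalence.

Define $r:A\times(A+B)\to A$ to be the second projection on the summand $A\times A$ and the first projection on $A\times B$. Then $r_a=F(r)(a,-)$ is a left homotopy inverse of $F(i)$. Next define
$$\psi:(1+1)\times A\times(A+B)\to A+B$$
to be $ir$ on the first copy of $A\times(A+B)$ and the second projection on the second copy. The map $A\times(A+B)\to A+B$ given by $(a',z)\mapsto\psi(\pi z,a',z)$ is homotopic to the second projection, as one sees on the summands $A\times A$ and $A\times B$. Apply $F$, put $a'=a$, and restrict to $\Phi$, where $F(\pi)$ is homotopic to the constant map at the first point. We get that the inclusion of $\Phi$ is homotopic to $F(i)\,r_a|_\Phi$. The homotopy stays in $\Phi$, since $\Phi$ is a union of components. So $r_a|_\Phi$ is also a right homotopy inverse.

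For a general family write $\coprod_{x'}A_{x'}=A_x+B$ and $X\bu1=1+B'$. Apply the binary case to both coproducts and use the pasting law, as in Lemma \ref{le:basic}.
\end{proof}

\subsection{Mapping spaces between nerves}

Suppose that $\V$ is pointedly distributive and has a strict initial object. Then $Y^{n+1}\bu1\simeq(Y\bu1)^{n+1}$ for every set $Y$. So $E_Y$ is right Kan extended from degree $0$, and for every simplicial object $Z$ we have
\begin{equation}\label{eq:cosk}
\Map(Z,E_Y)\simeq\Map(Z_0,Y\bu1).
\end{equation}
Let $C,D$ be $\V$-categories on $X,Y$, and let $f:X\to Y$. The map $D\to1$ and the units of the left Kan extension along $\Delta_Y^\op\to\Delta^\op$ give, after restriction along $f$, a square in $\Fun(\Delta_X^\op,\V)$:
$$Q_f=\sq{f^*D}{p^*ND}{1}{p^*E_Y.}$$
Its value at $(x_0,\dots,x_n)$ is the summand square of $D(fx_0,\dots,fx_n)$ in $(ND)_n$. We write $N_f$ for the map that $N:\VCat\to\Cat_d(\V)$ induces between the fibres over $f$ of the mapping spaces from $C$ to $D$ and from $NC$ to $ND$.

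\begin{lma}\label{le:maps}
\begin{enumerate}[a)]
\item $N_f$ is an equivalence if and only if $\Nat(C,-)$ takes $Q_f$ to a pullback.
\item Let $C=ST$, $f(a)=u$ and $f(b)=v$. Then $N_f$ is an equivalence if and only if $\Map(T,-)$ takes the summand square of $D(u,v)$ in $(ND)_1$ to a pullback.
\end{enumerate}
\end{lma}

\begin{proof}
a) The source of $N_f$ is $\Nat(C,f^*D)$. Its target is the fibre of $\Map(NC,ND)\to\Map(X\bu1,Y\bu1)$ over $f\bu1$. By \eqref{eq:cosk} and the adjunction $p_!\dashv p^*$, this is the fibre of $\Nat(C,p^*ND)\to\Nat(C,p^*E_Y)$ over $C\to1\to p^*E_Y$. Under these identifications $N_f$ is the comparison map of the square $\Nat(C,Q_f)$, whose lower left vertex is contractible.

b) Both vertical maps of $Q_f$ are equivalences at $(a)$ and at $(b)$. By \eqref{eq:susp}, the vertical maps of $\Nat(ST,Q_f)$ are therefore base changes of those of $\Map(T,Q_f(a,b))$. In both squares the lower left vertex is contractible, so they induce the same map on vertical fibres. Now use a).
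\end{proof}

Distributivity alone already makes $N$ faithful, and it allows us to say which internal functors come from enriched ones.

\begin{prop}\label{pr:faithful}
Let $\V$ be distributive. If for all $x,x'\in X$ there exists some map $C(x,x')\to D(fx,fx')$, then $N_f$ is an equivalence. Otherwise its source is empty.
\end{prop}

\begin{proof}
The second claim is clear. For the first, $\Nat(C,G)$ is, naturally in $G$, the limit of the spaces $\Map(C(\xi),G(\eta))$ over the twisted arrows $\xi\to\eta$ of $\Delta_X^\op$ \cite[Section 5]{GHN}. For each such arrow there is a map $C(\xi)\to C(\eta)\to D(f\eta)$, the second map being a product of the given ones. By Lemma \ref{le:cases}, $\Map(C(\xi),-)$ takes $Q_f(\eta)$ to a pullback. Hence $\Nat(C,Q_f)$ is a limit of pullbacks.
\end{proof}

\begin{thm}\label{thm:II}
If $\V$ is separated, then it admits internalization and $N:\VCat\to\Cat_d(\V)$ is fully faithful. If $\V$ is non-degenerate, the converse holds.
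\end{thm}

\begin{proof}
If $\V$ is separated, then Theorem \ref{thm:I} applies, and each $Q_f$ is an objectwise pullback by Lemma \ref{le:basic}. So $N$ is fully faithful by Lemma \ref{le:maps}.

For the converse, $\V$ is pointedly distributive with a strict initial object, by Theorem \ref{thm:I} and Proposition \ref{pr:strict}. We proceed in three steps.

\emph{All summand squares of a pointed family $A=(A_x)_{x\in X}$ are pullbacks.} Take $D=C_{\emptyset,A}$, with set of objects $Y=\{b\}\sqcup X$. By Lemma \ref{le:maps} b), applied to all $T$, the summand square of $D(b,x)=A_x$ in $(ND)_1$ is a pullback. The arrow $\alpha:\coprod_xA_x\to X\bu1$ is a pointed summand of the arrow $(ND)_1\to Y^2\bu1$, so it is a retract of that arrow under $\alpha$. Hence the square \eqref{eq:summand} is a retract of the pullback just found.

\emph{$\V$ is distributive.} Let $W$ be an object, $B=\coprod_jB_j$ and $K=\coprod_j(W\times B_j)$. Adjoin $1$ to the families $(W)$ and $(B_j)$. Pointed distributivity gives an equivalence
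$$K+W+B+1\longrightarrow(W+1)\times(B+1)$$
lying over the equivalence $1+1+1+1\to(1+1)\times(1+1)$. Take fibres over the first point. By the previous step they are $K$ and $W\times B$, and the induced map between them is the canonical one. So it is an equivalence.

\emph{$\V$ is separated.} Given $A,B,T$, let $\Phi$ be the fibre of $\Map(T,A+B)\to\Map(T,1+1)$ over the first point. If $\Map(T,A)$ is non-empty, then $\Map(T,A)\simeq\Phi$ by Lemma \ref{le:cases}. In any case $\Phi$ maps to the corresponding fibre for $A+1$, which is $\Map(T,A)$ by the first step. So if $\Map(T,A)$ is empty, then so is $\Phi$.
\end{proof}

\section{Enriched and discretely internal categories}

We now describe the image of $N$ and prove (III), first for sets and then for spaces of objects.

\subsection{Sets of objects}

\begin{prop}\label{pr:image}
Let $\V$ be separated. An object $(X,Z)$ of $\Cat_d(\V)$ is in the essential image of $N$ if and only if $Z_1\to Z_0\times Z_0\simeq X^2\bu1$ is in the essential image of $\coprod:\V^{X^2}\to\V_{/X^2\bu1}$.
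\end{prop}

\begin{proof}
Necessity is clear. Suppose that $Z_1\simeq\coprod_{x,y}G(x,y)$ over $X^2\bu1$. By Lemma \ref{le:basic}, $G(x,y)$ is the fibre over $(x,y)$. Let $Z\to E_X$ be the map given by \eqref{eq:cosk}. Since $Z_n$ is an iterated pullback of copies of $Z_1$, the fibre of $Z_n\to(E_X)_n\simeq Z_0^{n+1}$ over $(x_0,\dots,x_n)$ exists and is $\prod_kG(x_{k-1},x_k)$; this may be checked after applying each $\Map(T,-)$. Hence the objectwise pullback $C=p^*Z\times_{p^*E_X}1$ exists and is a $\V$-category. The map $NC\to Z$ adjoint to $C\to p^*Z$ is the given equivalence in degree $0$, and it is an equivalence in degree $1$. Both sides are internal categories, so it is an equivalence in all degrees.
\end{proof}

\begin{lma}\label{le:cone}
If $\V$ is pointedly distributive and $Q$ is pointed, then $\Cone(g)$ is an internal category for every $g:P\to Q$.
\end{lma}

\begin{proof}
Restrict the pushout defining $\Cone(g)$ to the square \eqref{eq:segal}. It splits according to whether the shared vertex lies in $1$ or in $Q$. So that square is $S'+S''$, where
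$$S'=\sq{1+\coprod_{k>m}P^{(k)}}{1+\coprod_{k\le n}P^{(k)}}{1}{1}
\qquad
S''=\sq{Q+\coprod_{k\le m}P^{(k)}}{Q}{Q+\coprod_{k\le m}P^{(k)}}{Q.}$$
The horizontal maps of $S'$ and the vertical maps of $S''$ are equivalences, so both squares are pullbacks. Both are pointed, so both are retracts of the pointed pullback $S'\times S''$. Apply Lemma \ref{le:key} to the identity functor.
\end{proof}

\begin{thm}\label{thm:III}
If $\V$ is extensive, then it admits internalization and $N:\VCat\to\Cat_d(\V)$ is an equivalence. If $\V$ is non-degenerate, the converse holds.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{le:basic}, Theorem \ref{thm:II} and Proposition \ref{pr:image}.

For the converse, $\V$ is separated by Theorem \ref{thm:II}, so $\coprod:\V^X\to\V_{/X\bu1}$ is fully faithful. We show that every $g:P\to X\bu1$ is in its essential image. If $X$ is empty, then $P\simeq0$. Otherwise $Z=\Cone(g)$ is an internal category by Lemma \ref{le:cone}, and $Z_0=X_+\bu1$ with $X_+=\{a\}\sqcup X$. By hypothesis there is a $\V$-category $C$ on $X_+$ with $NC\simeq Z$ in $\Cat_d(\V)$. In particular
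$$\coprod_{u,v\in X_+}C(u,v)\simeq Z_1=1+X\bu1+P\qquad\text{over }X_+^2\bu1.$$
On the right, $P$ maps by $g$ to the summand $(\{a\}\times X)\bu1$, and $1+X\bu1$ maps to the complementary summand. Pull both sides back to $(\{a\}\times X)\bu1$. By Lemma \ref{le:basic} a) we obtain $\coprod_xC(a,x)\simeq P$ over $X\bu1$.
\end{proof}

Say that $1$ is \emph{connected} if $Y\to\Map(1,Y\bu1)$ is an equivalence for every set $Y$.

\begin{cor}
Let $\V$ be non-degenerate. The nerve is an equivalence from $\VCat$ onto the full subcategory of $\Cat(\V)$ on the $Z$ for which $Z_0$ is a coproduct of copies of $1$ if and only if $\V$ is extensive and $1$ is connected.
\end{cor}

\begin{proof}
If $1$ is connected, then $X\mapsto X\bu1$ is fully faithful, so $\Cat_d(\V)$ is that full subcategory and Theorem \ref{thm:III} applies. It remains to see that $1$ is connected when the nerve is such an equivalence. The space of maps between the $\V$-categories with constant value $1$ on a point and on $Y$ is $Y$. By Theorem \ref{thm:I} and Proposition \ref{pr:strict} we may use \eqref{eq:cosk}, so the space of maps between their nerves is $\Map(1,Y\bu1)$.
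\end{proof}

\begin{rem}
For an infinite regular cardinal $\kappa$, all the above holds with the same proofs if coproducts and sets of objects are restricted to size less than $\kappa$. In particular it holds for finite coproducts and categories with finitely many objects.
\end{rem}

\subsection{Spaces of objects}

Suppose now that $\V$ has finite products and colimits indexed by small spaces, and write $X\ot A$ for the colimit of the constant diagram at $A$. Replace $\Set$ by $\Sp$, and coproducts by colimits, in the definitions of Subsection 2.2. We obtain $\Fam_\Sp(\V)$, whose objects are spaces $X$ with a functor $X\to\V$; the $\infty$-category $\VCat_\Sp$ of categorical algebras of \cite{GH}; the nerve $(NC)_n=\colim_{X^{n+1}}C$; and $\Cat_\Sp(\V)=\Sp\times_\V\Cat(\V)$.

For $B:X\to\V$, the summand square at $x$ now has vertices $B_x$, $\colim B$, $1$ and $X\ot1$. If the initial object is strict and $Y\mapsto Y\ot1$ preserves finite products, then \eqref{eq:cosk} and Lemma \ref{le:maps} hold with unchanged proofs.

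\begin{thm}\label{thm:spaces}
Let $\V$ be non-degenerate. The following are equivalent:
\begin{enumerate}[i)]
\item all nerves are internal categories and $N:\VCat_\Sp\to\Cat_\Sp(\V)$ is an equivalence;
\item $\colim:\Fun(X,\V)\to\V_{/X\ot1}$ is an equivalence for every space $X$.
\end{enumerate}
\end{thm}

That ii) implies i) is essentially the result of \cite{Hau,Hin}, and it does not use non-degeneracy. We include the argument because our $\V$ need not be presentable or have pullbacks.

\begin{proof}
Assume ii). Argue as in Lemma \ref{le:basic} b), with the left Kan extension of $T$ along a point $x$ in place of the family concentrated at $x$. This shows that all summand squares are pullbacks and that each $W\times-$ preserves colimits over spaces. The square \eqref{eq:segal} for $NC$ is the colimit over $y\in X$ of squares with last vertex $1$, and these are therefore product squares. The equivalence in ii) preserves products, and products in $\V_{/X\ot1}$ are pullbacks. So $NC$ is an internal category. Lemma \ref{le:maps} a) gives full faithfulness, and the proof of Proposition \ref{pr:image} gives essential surjectivity.

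Assume i). Restricting to the full subcategory $\Set\subseteq\Sp$, we see from Theorem \ref{thm:III} that $\V$ is extensive.

\emph{Step 1: the map $K\ot(P\times Q)\to(K\ot P)\times Q$ is an equivalence for all spaces $K$ and objects $P,Q$.} Take the category of Example \ref{ex:two-step} for the one-member families $(P)$ and $(Q)$, and pull it back along $K\sqcup\{b\}\sqcup\{j\}\to\{i,b,j\}$. In the square \eqref{eq:segal} for its nerve, with $m=n=1$, the part whose shared vertex is $b$ is a pointed summand. So it is a pullback, which says that
$$1+K\ot P+Q+K\ot(P\times Q)\longrightarrow(1+K\ot P)\times(1+Q)$$
is an equivalence. By distributivity this map is the coproduct of three identities and the map in question. By extensivity the latter is an equivalence. It follows that
\begin{equation}\label{eq:const}
(K\times L)\ot(P\times Q)\simeq(K\ot P)\times(L\ot Q)
\end{equation}
for all spaces $K,L$. In particular Lemma \ref{le:maps} is available.

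\emph{Step 2: the functor in ii) is fully faithful.} Let $B:X\to\V$ and $X_+=\{a\}\sqcup X$. Form the cone of $(X,B)\to(X,1)$ in $\Fam_\Sp(\V)$. It is a functor $G$ on the category of elements of a simplicial space $K$ with $K_0=X_+$. Let $D:\Delta_{X_+}^\op\to\V$ be the left Kan extension of $G$ along the maps $K_n\to X_+^{n+1}$ taking vertices. Its values are the colimits of $G$ over the fibres of these maps. Write $L(u,v)$ for the space of paths from $u$ to $v$ in $X$. For $u_k,\dots,u_n\in X$ put $L=\prod_{k<l\le n}L(u_{l-1},u_l)$, the fibre of the diagonal of $X$ over $(u_k,\dots,u_n)$. Then
$$D(a,\dots,a)=1,\qquad D(u_k,\dots,u_n)=L\ot1,\qquad D(a,\dots,a,u_k,\dots,u_n)=L\ot B_{u_k},$$
and all other values are $0$. By \eqref{eq:const} and strictness of $0$, $D$ belongs to $\VCat_\Sp$.

By Lemma \ref{le:maps} b), $D(a,x)=B_x$ is the fibre of $(ND)_1\to X_+^2\ot1$ over $(a,x)$. The arrow $\colim B\to X\ot1$ is the summand of this arrow indexed by $\{a\}\times X$. By Lemma \ref{le:basic} a), $B_x$ is thus the fibre of $\colim B\to X\ot1$ over $x$. Now for $A:X\to\V$ the space $\Map_{/X\ot1}(\colim A,\colim B)$ is the fibre of $\Nat(A,\colim B)\to\Nat(A,X\ot1)$ over $A\to1\to X\ot1$, the targets being constant functors. By what we have just shown, this fibre is $\Nat(A,B)$.

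\emph{Step 3: it is essentially surjective.} Let $g:P\to X\ot1$. We may suppose $X$ non-empty. By Lemma \ref{le:cone}, $\Cone(g)$ is an object of $\Cat_\Sp(\V)$ over $X_+$, so it is the nerve of some $C$. Pulling back the objects of degree $1$ to the summand $(\{a\}\times X)\ot1$, as in Theorem \ref{thm:III}, gives $P\simeq\colim_xC(a,x)$ over $X\ot1$.
\end{proof}

\section{The case of tricategories}

In this section we return to the setting of \cite{Fem,FG}. We also show by examples that our conditions are all different.

\subsection{Enrichment and internalization in tricategories}

A tricategory $V$ determines an $\infty$-category $V^c$, in which one keeps all 0- and 1-cells, the equivalence 2-cells and the invertible 3-cells. For a model, replace $V$ by a Gray-category \cite{GPS}, take the Duskin nerves \cite{Dus} of the hom 2-groupoids so obtained, and take the homotopy coherent nerve. Let $\B=\Bicat^c$. Products in $\B$ are cartesian products. The pullback of pseudofunctors $f,g$ in $\B$ is the bicategory of triples $(x,y,\omega)$ with $\omega:fx\to gy$ an equivalence.

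Each 0-cell $T$ gives a functor $h_T=V(T,-):V^c\to\B$. We understand 3-limits in the representable sense of \cite[Section 3]{FG}. Thus 3-products and 3-pullbacks are the cones that every $h_T$ takes to limit cones, and dually for 3-coproducts. They are in particular limits and colimits in $V^c$. From now on $V$ has finite 3-products and small 3-coproducts.

\begin{prop}\label{pr:tri}
Let $V^c$ be pointedly distributive. Let $\Tau$ consist of 0-cells $\Tau(x,y)$ and unit 1-cells $1\to\Tau(x,x)$, as any category enriched over $V$ does. Then the iterated 3-pullbacks of $T_1\rightrightarrows T_0$ exist, and the canonical 1-cells $T_n\to T_1\times_{T_0}\dots\times_{T_0}T_1$ are equivalences. Moreover, for $n\geq2$, omitting the first and the last vertex exhibits $T_n$ as the 3-pullback $T_{n-1}\times_{T_{n-2}}T_{n-1}$.
\end{prop}

\begin{proof}
The functors $h_T$ preserve finite products. By Theorem \ref{thm:graphs} they take all squares $S^{m,n}$ to pullbacks, so these squares are 3-pullbacks. The first claim follows by induction. The last claim is the square $S^{1,1}$ if $n=2$. For $n\geq3$, pasting the square in question with $S^{n-2,1}$ gives $S^{n-1,1}$, and the pasting law applies.
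\end{proof}

Let us recall the result of \cite[Propositions 8.4 and 8.5]{Fem}. Suppose that $V$ is 1-strict, that is, its 1-cells compose strictly associatively and unitally. A category $\Tau$ enriched over $V$ gives a category internal in $V$, in the sense of \cite[Definitions 8.1 and 6.2]{Fem}, under three hypotheses:
\begin{enumerate}
\item[(0)] the iterated 3-pullbacks of $T_1\rightrightarrows T_0$ exist;
\item[(1)] for each $n\geq2$, the coproduct over $(x_1,\dots,x_{n-1})$ preserves the 3-pullbacks
$$\Big(\coprod_{x_0}\Tau(x_0,x_1)\Big)\times M\times\Big(\coprod_{x_n}\Tau(x_{n-1},x_n)\Big),$$
taken over $M=\Tau(x_1,x_2)\times\dots\times\Tau(x_{n-2},x_{n-1})$;
\item[(2)] products distribute over the coproducts $\coprod_x\Tau(x,y)$ and $\coprod_y\Tau(x,y)$.
\end{enumerate}

\begin{cor}\label{cor:fem}
Let $V$ be 1-strict, and suppose that every $W\times-$ preserves small 3-coproducts. Then $(0)$, $(1)$ and $(2)$ hold for every category enriched over $V$. Hence every such category is internal in $V$ in the sense of \cite{Fem}.
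\end{cor}

\begin{proof}
Hypothesis (2) is assumed, and (0) is the first claim of Proposition \ref{pr:tri}. By distributivity, the coproduct of the squares in (1) is the square with vertices $T_n,T_{n-1},T_{n-1},T_{n-2}$. It is a 3-pullback by the last claim of Proposition \ref{pr:tri}.
\end{proof}

\begin{rem}
The construction of the structure cells in \cite[Proposition 8.5]{Fem} uses (0)--(2) only through the equivalences $T_n\simeq T_1\times_{T_0}\dots\times_{T_0}T_1$. So it applies as soon as $V^c$ is pointedly distributive. With only identity 3-cells, Corollary \ref{cor:fem} likewise removes the hypotheses on 2-pullbacks from \cite[Corollary 8.7]{Fem}. If $V$ is not 1-strict the definitions of \cite{Fem} do not apply, but Theorem \ref{thm:I} for $V^c$ and Proposition \ref{pr:tri} still give an internal category whose pullbacks are 3-pullbacks.
\end{rem}

The condition of \cite{FG} involves non-invertible cells, whereas Theorem \ref{thm:III} sees only $V^c$. We show that this makes no difference. In the slice $V/(X\bu1)$ we take the triangles to be filled by equivalence 2-cells.

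\begin{cor}
Let $V^c$ be non-degenerate. Then $V^c$ admits internalization and $N$ is an equivalence if and only if $\coprod:V^X\to V/(X\bu1)$ is a triequivalence for every set $X$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:III} we must compare the latter condition with extensivity of $V^c$. A triequivalence induces an equivalence of the associated $\infty$-categories, which gives one direction.

Let $V^c$ be extensive. Then $\coprod$ is surjective up to equivalence. On hom-bicategories it is the product over $x$ of the comparison pseudofunctors from $V(A_x,B_x)$ to the fibre of $V(A_x,\coprod_{x'}B_{x'})\to V(A_x,X\bu1)$ at $x$. So it suffices to show that each $h_T$ takes the summand square of $B_x$ to a pullback. If there is a 1-cell $T\to B_x$, apply Lemma \ref{le:cases} to $F=\Map_\B(\theta,h_T(-))$ for every bicategory $\theta$. If there is none, then the fibre has no objects, because the square is a pullback in $V^c$; so both bicategories are empty.
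\end{proof}

\subsection{Examples}

\begin{ex}
In the tricategory $\Bicat$ coproducts are disjoint unions, and every bicategory over a set is the disjoint union of its fibres. So $\Bicat^c$ is extensive. The same holds for the full sub-tricategory of 2-categories, over which tensor categories are enriched in \cite[Section 9]{Fem}. Any cartesian closed $\infty$-category with small coproducts is distributive, so it admits internalization, and $N$ is faithful by Proposition \ref{pr:faithful}.
\end{ex}

\begin{ex}
Consider the bicategories that are empty or have a connected component biequivalent to $1$. They are closed under finite products and coproducts, so they span a 1-strict tricategory $V$ with $V^c$ separated. It is not extensive: if $[1]$ is the category with one non-identity arrow, then $1+[1]\to1+1$ does not decompose in $V$. Here $N$ is fully faithful but is not an equivalence. An ordinary category with this behaviour is formed by the $G$-sets that are empty or have a fixed point, for a non-trivial group $G$.
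\end{ex}

\begin{ex}
A complete lattice $L$ has a strict initial object. It is pointedly distributive, because a pointed family contains the top element. It is distributive only if it is a frame, and separated only if it is trivial. So for non-trivial $L$ the tricategory $L\times\Bicat$ admits internalization, but $N$ is not fully faithful. If $L$ is not a frame, this tricategory is not distributive.
\end{ex}

\begin{ex}
Compact Hausdorff spaces form a complete and cocomplete category with a strict initial object, which is extensive for finite coproducts. But $\beta(\mathbb N\times\mathbb N)\to\beta\mathbb N\times\beta\mathbb N$ is not a homeomorphism. By Lemma \ref{le:nec}, $E_{\mathbb N}$ is not an internal category. So some hypothesis is needed in (I).
\end{ex}

\begin{ex}\label{ex:groups}
Let $\mathcal G$ be the category of groups with trivial centre. It is closed under finite products and free products. A monoid object in $\mathcal G$ is an abelian group by the Eckmann--Hilton argument, so it is trivial. For a $\mathcal G$-category $C$ and any $T$, the sets $\Map(T,C(x,y))$ form a category with non-empty hom-sets and trivial endomorphism monoids. So they are singletons, and every $C(x,y)$ is trivial. A discretely internal category in $\mathcal G$ has trivial object of objects, so it is a monoid object and is trivial as well.

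Hence for $\V=\Set\times\mathcal G$ both $\VCat$ and $\Cat_d(\V)$ are the category of small categories, $N$ is an equivalence, and $1$ is connected. Yet $\V$ is not even pointedly distributive: for a non-trivial $H\in\mathcal G$, the map $\delta$ of the families $(H)$ and $(1,1)$ is the fold map $H*H\to H$. So non-degeneracy cannot be omitted from any of Theorems \ref{thm:I}, \ref{thm:II} and \ref{thm:III}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{CLW} A. Carboni, S. Lack, R. F. C. Walters, \emph{Introduction to extensive and distributive categories}, J. Pure Appl. Algebra 84 (1993), 145--158.

\bibitem{Coc} J. R. B. Cockett, \emph{Introduction to distributive categories}, Math. Structures Comput. Sci. 3 (1993), 277--307.

\bibitem{CL} J. R. B. Cockett, S. Lack, \emph{The extensive completion of a distributive category}, Theory Appl. Categ. 8 (2001), 541--554.

\bibitem{CFP} T. Cottrell, S. Fujii, J. Power, \emph{Enriched and internal categories: an extensive relationship}, Tbilisi Math. J. 10 (2017), no. 3, 239--254.

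\bibitem{Dus} J. Duskin, \emph{Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories}, Theory Appl. Categ. 9 (2002), 198--308.

\bibitem{Ehr} A. Ehresmann, C. Ehresmann, \emph{Multiple functors III. The cartesian closed category $\Cat_n$}, Cahiers Topologie G\'eom. Diff\'erentielle 19 (1978), 387--443.

\bibitem{Fem} B. Femi\'c, \emph{Enrichment and internalization in tricategories, the case of tensor categories and alternative notion to intercategories}, arXiv:2101.01460.

\bibitem{FG} B. Femi\'c, E. Ghiorzi, \emph{Internalization and enrichment via spans and matrices in a tricategory}, arXiv:2203.16179.

\bibitem{GH} D. Gepner, R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.

\bibitem{GHN} D. Gepner, R. Haugseng, T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017), 1225--1266.

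\bibitem{GPS} R. Gordon, A. J. Power, R. Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. 117 (1995), no. 558.

\bibitem{Hau} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015), 1931--1982.

\bibitem{Hin} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020), 107129.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{MSV} L. Moser, M. Sarazola, P. Verdugo, \emph{Internal Grothendieck construction for enriched categories}, arXiv:2308.14455.

\bibitem{Tay} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\end{thebibliography}

\end{document}
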